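\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmGBD}{Theorem (Gal, Bonnaf\'e--Dyer)}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\aff}[1]{\widetilde{\mathsf{#1}}}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\def\itemth#1{\item[$\mathrm{(#1)}$]}

\begin{document}

\title[Factorizations of Coxeter groups]{Exact factorizations of Coxeter groups\\ by reflection subgroups}
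\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55}

\begin{abstract}
Let $(W,S)$ be a Coxeter system. We study the decompositions $W=AB$ in which $A$ and $B$ are reflection subgroups with $A\cap B=1$, neither being assumed normal. Those with a parabolic factor are exactly the semidirect products of Gal and Bonnaf\'e--Dyer. We classify those with two finitely generated factors. This hypothesis is sharp: in every irreducible indefinite Coxeter group of finite rank with more than one class of reflections, some finitely generated reflection subgroup $B$ has $2^{\aleph_0}$ such complements $A$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with length function $\ell$ and set of reflections $T$. Given a partition $S=I\dcup J$, write $W_I=\pr{I}$ and let $\Wt$ be the normal closure of $J$. Call the partition {\it even} if no conjugacy class meets both $I$ and $J$. Equivalently, the order $m_{s,t}$ of $st$ is even or infinite whenever $s\in I$ and $t\in J$.

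\medskip

\noindent{\sc Notation, definition - }
Put $N(w)=\{t\in T\mid \ell(tw)<\ell(w)\}$. A {\it reflection subgroup} is a subgroup generated by a subset of $T$. For such a subgroup $A$, put
$$\chi(A)=\{t\in T\mid N(t)\cap A=\{t\}\},\qquad X_A=\{x\in W\mid N(x)\cap A=\varnothing\}.$$
These are its canonical Coxeter generators and its minimal coset representatives \cite{dyer}. A {\it factorization} of $W$ will mean a pair $(A,B)$ of reflection subgroups such that $W=AB$ and $A\cap B=1$.

\medskip

Part (a) below is due to Gal \cite{gal}, and part (b) is the main theorem of \cite{BD}.

\begin{thmGBD}
Let $S=I\dcup J$ be even and let $\widetilde J=\{xtx^{-1}\mid x\in W_I,\ t\in J\}$.
\begin{itemize}
\itemth{a} $W=\Wt\rtimes W_I$, and $(\Wt,\widetilde J)$ is a Coxeter system.
\itemth{b} $\chi(\Wt)=\widetilde J$ and $X_{\Wt}=W_I$.
\end{itemize}
\end{thmGBD}

We call a factorization {\it standard} if it is conjugate to $(\Wt,W_I)$ or to $(W_I,\Wt)$ for some even partition, possibly with an empty part. The theorem constructs factorizations but does not say whether there are others. That question is the subject of this paper. The first result, which is elementary, removes the hypothesis on the partition and the normality of the first factor, and supplies a converse.

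\begin{thmA}
Let $S=I\dcup J$ be any partition, let $A$ be a reflection subgroup and let $U=A\cap W_I$.
\begin{itemize}
\itemth{a} The conditions $W=AW_I$, $X_A\subseteq W_I$ and $\Wt\subseteq A$ are equivalent.
\itemth{b} If they hold, then $U$ is a reflection subgroup, $A=\Wt U$, $X_A=X_U\cap W_I$ and
$$\chi(A)=\chi(U)\cup\{xtx^{-1}\mid x\in X_U\cap W_I,\ t\in J\}.$$
\itemth{c} A reflection subgroup of $W_I$ occurs as $U$ in {\rm (b)} if and only if it contains every reflection of $W_I$ which is $W$-conjugate to an element of $J$.
\end{itemize}
In particular, every factorization with a parabolic factor is standard.
\end{thmA}

The earlier theorem is the case $U=1$. Our main results, Theorems B and C, assume neither a parabolic nor a normal factor. A factorization of a reducible Coxeter group is a product of factorizations of its components, so it suffices to treat irreducible groups.

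Non-standard factorizations already occur in rank two. If $S=\{s,t\}$ and $m_{s,t}=2ab$ with $a,b\geq2$ coprime, then $\pr{t,(st)^{2b}}$ and $\pr{s,(st)^{2a}}$ form one. We call these pairs and their conjugates, in either order, {\it dihedral}.

\begin{thmB}
Let $(W,S)$ be irreducible of finite rank. Up to conjugacy and exchange of the factors, the factorizations $(A,B)$ with $A$ and $B$ finitely generated are exactly the following:
\begin{itemize}
\itemth{a} the pairs $(\Wt\rtimes U,B)$, where $S=I\dcup J$ is even, $W_I$ is finite, and $(U,B)$ is a factorization of $W_I$ which is standard or dihedral on each irreducible component;
\itemth{b} in types $\aff B_n$ and $\aff C_n$, the pairs in rows {\rm (1)--(5)} of the table of Section~\ref{examples}.
\end{itemize}
\end{thmB}

We say that $(W,S)$ is {\it indefinite} if it is irreducible, of finite rank, and neither finite nor affine. Proper factorizations exist only if $S$ has an even partition with non-empty parts (Lemma~\ref{basic}). For every indefinite group with such a partition, Theorem B fails if just one factor is required to be finitely generated.

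\begin{thmC}
Let $(W,S)$ be indefinite and let $S=I\dcup J$ be even, with $I,J\neq\varnothing$. There are a subgroup $B$ generated by finitely many conjugates of elements of $I$, and $2^{\aleph_0}$ subgroups $A$ generated by conjugates of elements of $J$, such that each $(A,B)$ is a factorization. All these subgroups are free products of groups of order $2$, and none contains a non-trivial normal subgroup of $W$.
\end{thmC}

\begin{corD}
Assume that $S$ is finite.
\begin{itemize}
\itemth{a} Every decomposition $W=A\rtimes B$ into finitely generated reflection subgroups is conjugate to $\Wt\rtimes W_I$ for some even partition.
\itemth{b} Let $W$ be irreducible. The number of conjugacy classes of factorizations is finite if $W$ is finite, affine, or has a single class of reflections. Otherwise it is $2^{\aleph_0}$.
\end{itemize}
\end{corD}

Theorem A is proved in Section~\ref{internal}. In Section~\ref{roots} we use root systems to show that an indefinite group is never a product of two finitely generated reflection subgroups of infinite index, whatever their intersection. The same tools give Theorem C in Section~\ref{wild}. Sections~\ref{affine} and~\ref{finite} treat affine and finite groups and complete the proofs of Theorem B and Corollary D. The last section tabulates the affine case.

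\medskip

\noindent{\sc Comment - }
The standard decompositions were studied further by Edgar \cite{edgar1}. We know of no earlier classification of factorizations. Several of our tools have known counterparts.

Strongly separated walls, and the fact that geodesics between them pass through a bounded set, come from Behrstock--Charney \cite{BC}. Lemmas~\ref{shrink} and~\ref{move} are versions of known results on rank one actions and topological freeness \cite{CF,CS,MWY}, for which we give direct proofs. Theorem~\ref{noproduct} may be compared with Minasyan's work on products of quasiconvex subgroups of hyperbolic groups \cite{minasyan}. Reflection subgroups which are free products appear in \cite{viswanath,edgar2,DHR}. The idea of reaching a transitive action by enlarging a small subgroup step by step is used, for instance, by Hull--Osin \cite{HO}. Here each enlargement must be by a reflection, and must keep free the action on a fixed coset space.

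\section{Internal products}\label{internal}

In this section $S$ may be infinite. We write $+$ for symmetric difference, so that $N(xy)=N(x)+xN(y)x^{-1}$.

\begin{lemma}[Dyer]\label{dyer}
Let $A$ be a reflection subgroup.
\begin{itemize}
\itemth{a} $(A,\chi(A))$ is a Coxeter system. In particular $\chi(A)$ is a minimal generating set of $A$, and is finite if $A$ is finitely generated.
\itemth{b} Each coset $Aw$ contains exactly one element of $X_A$, namely its shortest element. Moreover $x\in X_A$ if and only if $N(x)\cap\chi(A)=\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
These are \cite[(3.3), (3.4)]{dyer}.
\end{proof}

\begin{lemma}\label{basic}
Let $A$ and $B$ be reflection subgroups with $W=AB$.
\begin{itemize}
\itemth{a} For all $u,v\in W$, the pair $(uAu^{-1},vBv^{-1})$ is conjugate to $(A,B)$.
\itemth{b} If $A\cap B=1$, then each class of reflections meets exactly one of $A$ and $B$.
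\end{itemize}
\end{lemma}

\begin{proof}
For (a), write $u^{-1}v=ab$ and conjugate by $ua$. If $A\cap B=1$, then by (a) no class meets both factors. For each class of reflections there is a homomorphism $W\to\{\pm1\}$ equal to $-1$ on that class and to $1$ on all other reflections. It cannot be trivial on both factors, which gives (b).
\end{proof}

Thus the two factors may always be conjugated independently.

\begin{proof}[Proof of Theorem A]
Let $x\in X_A$, $s\in S$ and $r=xsx^{-1}$. Then
$$N(r)+rN(x)r=N(xs)=N(x)+\{r\}.$$
If $r\notin A$, this gives $xs\in X_A$. If $r\in A$, intersecting with $A$ gives $r\in\chi(A)$. For $K\subseteq S$, put
$$\Sigma_K=A\cap\{xsx^{-1}\mid x\in X_A\cap W_K,\ s\in K\}.$$
The subset $\pr{\Sigma_K}(X_A\cap W_K)$ of $W_K$ is stable under right multiplication by $K$, so it is all of $W_K$. By Lemma~\ref{dyer}(b), $A\cap W_K=\pr{\Sigma_K}$. Since $\Sigma_K\subseteq\chi(A)\cap W_K\subseteq\chi(A\cap W_K)$, Lemma~\ref{dyer}(a) gives $\Sigma_K=\chi(A\cap W_K)$.

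In particular $AW_I=A(X_A\cap W_I)$, so the first two conditions of (a) are equivalent. They imply that no $t\in J$ lies in $X_A$, that is, $J\subseteq A$. By Lemma~\ref{basic}(a) this applies to every conjugate of $A$, whence $\Wt\subseteq A$. The converse holds because $W=\Wt W_I$. This equality also gives $A=\Wt U$. The rest of (b) follows from $\chi(A)=\Sigma_S$, $\chi(U)=\Sigma_I$, and the inclusion $N(x)\subseteq W_I$ for $x\in W_I$.

The condition in (c) is necessary by (a). Conversely, let $J'$ be the set of elements of $S$ conjugate to an element of $J$. The defining relations show that there is an endomorphism $\varphi$ of $W$ killing $J'$ and fixing $S\setminus J'$. It kills $\Wt$, and the kernel of $\varphi|_{W_I}$ is the normal closure of $I\cap J'$ in $W_I$. So a subgroup $U$ satisfying the condition contains $\Wt\cap W_I$, and therefore $\Wt U\cap W_I=U$.

Finally, if $U=1$, then the partition is even by (c), and $A=\Wt$.
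\end{proof}

\section{Products and root systems}\label{roots}

In this section and the next, $(W,S)$ is indefinite. Let $V$ be its standard geometric representation, with basis $(\alpha_s)_{s\in S}$, form $\pr{\alpha_s,\alpha_t}=-\cos(\pi/m_{s,t})$, roots $\Phi$ and positive roots $\Phi_+$. The {\it half-space} of $\alpha\in\Phi$ is
$$h_\alpha=\{w\in W\mid w^{-1}\alpha\in\Phi_+\}.$$
We have $wh_\alpha=h_{w\alpha}$. For $h=h_\alpha$, put $h^*=W\setminus h=h_{-\alpha}$ and $s_h=s_\alpha$. The pair $\{h,h^*\}$ is the {\it wall} of $s_h$. It {\it cuts} a subset of $W$ if both $h$ and $h^*$ meet that subset.

In the Cayley graph, with edges $\{w,ws\}$, half-spaces are convex, and the distance $d(x,y)$ is the number of walls cutting $\{x,y\}$. So a strictly decreasing sequence of half-spaces has empty intersection. Applying this to the sequences $(g^jh)$ and $(g^{-j}h^*)$ gives:
\begin{equation}\label{orbit}
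\text{\it if $gh\subsetneq h$, then every orbit $\pr{g}x$ meets both $gh$ and $h^*$.}
\end{equation}

The {\it chambers} of a reflection subgroup $A$ are the sets $aX_A$ with $a\in A$. They partition $W$, they are permuted simply transitively by $A$, and they are the maximal subsets cut by no wall of a reflection of $A$. If $A$ is finitely generated, each is an intersection of finitely many half-spaces, by Lemma~\ref{dyer}.

We use two facts from the theory of dominance (see \cite[\S2]{BH} or \cite[Chapter 4]{BB}).
\begin{itemize}
\itemth{R1} One of $h_\alpha$, $h_\beta$ contains the other if and only if $\pr{\alpha,\beta}\geq1$.
\itemth{R2} The products $\pr{\alpha,\beta}$ of roots take only finitely many values in $(-1,1)$. Hence there is $\varepsilon>0$ such that all non-zero ones satisfy $|\pr{\alpha,\beta}|\geq\varepsilon$.
\end{itemize}
The first is usually stated for positive roots, and the general case follows by translation. It shows that disjoint half-spaces have roots with product $\leq-1$. It also shows that the wall of $\beta$ cuts both $h_\alpha$ and $h_\alpha^*$ if and only if $|\pr{\alpha,\beta}|<1$.

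Since $W$ is irreducible, the graph on $\Phi$ joining non-orthogonal roots is connected. In particular a proper $W$-stable subspace of $V$ contains no root.

\begin{lemma}\label{large}
Let $\alpha\in\Phi$, let $F\subseteq\Phi$ be finite and let $C>0$. There is $\gamma\in W\alpha$ such that $|\pr{\gamma,\beta}|>C$ for all $\beta\in F$.
\end{lemma}

\begin{proof}
Say that a root $\delta$ is a {\it witness} for $F$ if $|\pr{\delta,\beta}|>1$ for all $\beta\in F$.

We first show that some singleton has a witness. The Gram matrix of the simple roots has a negative eigenvalue, so the Perron--Frobenius theorem gives $\rho\in V$ with $\pr{\rho,\alpha_s}>0$ for all $s$. If all products of roots lay in $[-1,1]$, then $\pr{\rho,\Phi}$ would be bounded, and so would the heights of the positive roots. But each non-simple positive root is sent by some simple reflection to a positive root whose height is smaller by at least $2\varepsilon$. So $\Phi$ would be finite, which is false.

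Now let $|\pr{\delta,\beta}|>1$. On the plane $P$ spanned by $\delta$ and $\beta$, the element $s_\delta s_\beta$ has eigenvalues $\lambda^{\pm1}$ with $\lambda>1$, and its eigenvectors are isotropic. Write $\beta=v_++v_-$ accordingly, so that $v_+$ and $v_-$ span $P$. Put $\beta_n=(s_\delta s_\beta)^n\beta$. For $\eta\in\Phi$,
$$\pr{\beta_n,\eta}=\lambda^n\pr{v_+,\eta}+\lambda^{-n}\pr{v_-,\eta}.$$
By (R2) we cannot have $\pr{v_+,\eta}=0\neq\pr{v_-,\eta}$. So $|\pr{\beta_n,\eta}|\to\infty$ for every root $\eta$ not orthogonal to $P$.

Consequently, if $\delta$ is a witness for $F$, $\beta\in F$ and $\pr{\beta,\eta}\neq0$, then $\beta_n$ is a witness for $F\cup\{\eta\}$ when $n$ is large. By connectedness every finite set of roots has a witness. To finish, take a witness $\delta$ for $F\cup\{\alpha\}$ and let $\gamma=(s_\delta s_\alpha)^n\alpha$ with $n$ large.
\end{proof}

For half-spaces $h$ and $k$, write $k\Subset h$ if $k\subsetneq h$ and no wall cuts both $k$ and $h^*$. This is equivalent to $h^*\Subset k^*$, and it persists if $k$ is shrunk or $h$ is enlarged. If $k\Subset h$, then every wall cutting $k$ has one of its half-spaces inside $h$.

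\begin{lemma}\label{shrink}
Let $h$ and $k$ be half-spaces.
\begin{itemize}
\itemth{a} Given a finite set $Z\subseteq W$ and finitely many walls, there is a translate $wk\subsetneq h$ which misses $Z$ and is cut by none of these walls.
\itemth{b} $h$ contains any finite number of pairwise disjoint half-spaces. There are disjoint half-spaces $h'\subseteq h$ and $k'\subseteq k$.
\itemth{c} There is a half-space $l\Subset h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (R1), if $|\pr{\gamma,\alpha}|>1$, then one of the roots $\pm\gamma$, $\pm s_\alpha\gamma$ has its half-space strictly inside $h_\alpha$. By Lemma~\ref{large}, every half-space therefore strictly contains another. Enlarge $Z$ so that all the given walls cut it, and shrink $h$ until it misses $Z$. Write $h=h_\alpha$ and let $F$ be the set of roots of the given walls. Lemma~\ref{large}, applied to $F\cup s_\alpha F\cup\{\alpha\}$, yields a translate $h_\gamma\subsetneq h$ of $k$ with $|\pr{\gamma,\beta}|>1$ for all $\beta\in F$. The given walls cut $h_\gamma^*$, so they do not cut $h_\gamma$.

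(b) There exist three pairwise disjoint half-spaces. Indeed, if $m_{s,t}<\infty$ for some $s\neq t$, take $l$, $sl$, $tl$, where $l$ is cut by no wall of $\pr{s,t}$. Otherwise $|S|\geq3$ and the $h_{-\alpha_s}$ are pairwise disjoint. So some half-space contains two disjoint ones. By (a) all do, and we may iterate. For the second assertion, shrink $h$ so that $h\subseteq k^*$ or $h\subseteq k$. In the latter case use two disjoint half-spaces inside $h$.

(c) For disjoint half-spaces $p$ and $q$, let $L(p,q)$ be the span of the roots whose walls cut both. This can be a proper subspace. Indeed, as in (a) we can find $h_\beta\subsetneq h_\alpha$ with $c=\pr{\alpha,\beta}>1/\varepsilon$. Then $h_\beta$ and $s_\alpha h_\beta$ are disjoint, and $\beta-s_\alpha\beta=2c\alpha$. If the wall of $\delta$ cuts both, it also cuts their complements, so $|\pr{\delta,\alpha}|<1/c$. Hence $\pr{\delta,\alpha}=0$.

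Choose $p,q$ with $L=L(p,q)$ of minimal dimension. Then $L\neq V$, and shrinking $p$ or $q$ does not change $L$. Every $g\in W$ with $gp^*\subseteq q$ stabilizes $L$: we have $gq\subseteq q$ and $p\subseteq gp$, so
$$L=L(p,gq)\subseteq L(gp,gq)=gL.$$
Let $x\in W$. By (b), choose $p'\subseteq p$ and $q'\subseteq q$ with $p'\cap xq'=\varnothing$. By (a), choose $g,g'$ with $g(p')^*\subseteq q$ and $g'p^*\subseteq q'$. Each of $g$, $g'$ and $gxg'$ maps $p^*$ into $q$, so $xL=L$. Thus $L$ is a proper $W$-stable subspace, and no wall cuts both $p$ and $q$. After shrinking $q$ we have $q\Subset p^*$. Now translate $p^*$ into $h$.
\end{proof}

\begin{lemma}\label{move}
\begin{itemize}
\itemth{a} A non-empty intersection of two half-spaces contains a half-space.
\itemth{b} If $g\neq1$, then every half-space contains a half-space $k$ with $gk\cap k=\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
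(a) The intersection is a union of chambers of the group $W'$ generated by the two reflections. So it suffices to find a half-space cut by no wall of $W'$. Take pairwise disjoint half-spaces $h_1,h_2,h_3$, and $k_i\Subset h_i$. If each $k_i$ were cut by a wall of $W'$, then $W'$ would have three roots with pairwise disjoint half-spaces. Their products would be $-a,-b,-c\leq-1$, and their Gram determinant would be $1-a^2-b^2-c^2-2abc\neq0$. This is impossible, since the roots of $W'$ lie in a plane.

(b) Suppose that $g$ fixes all half-spaces contained in $h=h_\alpha$. Then $g$ commutes with $s_\alpha$, so it fixes every root $\gamma$ with $|\pr{\gamma,\alpha}|>1$. Given $\beta\in\Phi$, let $\gamma$ be a witness for $\{\alpha,\beta,s_\beta\alpha\}$. Then $g$ fixes $\gamma$ and $s_\beta\gamma$, hence $\beta$. This contradicts $g\neq1$.

So $gl\neq l$ for some half-space $l\subseteq h$. Replacing $g$ by $g^{-1}$ if necessary, we have $l\cap g^{-1}l^*\neq\varnothing$. Take $k$ inside this intersection.
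\end{proof}

\begin{proposition}\label{polyhedron}
If an intersection $X$ of finitely many half-spaces is an infinite set, then it contains a half-space.
\end{proposition}

\begin{proof}
Write $X=\bigcap_{\beta\in\Delta}h_\beta$. Choose distinct $x_0,x_1,\ldots\in X$ such that, for each $\beta\in\Delta$, the sequence $(x_j^{-1}\beta)_j$ is constant or injective. After a translation, $x_0=1$. Let $\Delta'$ be the set of those $\beta$ for which the sequence is constant, and let $W'=\pr{s_\beta\mid\beta\in\Delta'}$. Then $x_1$ fixes $\Delta'$ pointwise, hence fixes all roots of $W'$.

Choose $k\Subset h$ with $x_1h\cap h=\varnothing$. A wall of $W'$ cutting $k$ would also cut $x_1k\subseteq h^*$, which is impossible. So $k$ lies in a chamber of $W'$, and hence $X_{W'}$ contains a half-space. Choose pairwise disjoint half-spaces $h_1,\dots,h_n\subseteq X_{W'}$ with $n>|\Delta|$, half-spaces $k_i\Subset h_i$, and points $z_i\in k_i$.

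Let $Z=\{1,z_1,\dots,z_n\}$. Only finitely many walls cut $Z$, and no wall of $W'$ does. So, for large $j$, no wall of a root in $x_j^{-1}\Delta$ cuts $Z$. As $1\in x_j^{-1}X$, we get $Z\subseteq x_j^{-1}X$. Each of these walls cuts at most one $k_i$. So some $k_i$ is cut by none of them, and then $x_jk_i\subseteq X$.
\end{proof}

\begin{corollary}\label{dense}
Let $A$ be a finitely generated reflection subgroup of infinite index. Then every chamber of $A$ contains a half-space, and every half-space $h$ contains a half-space lying in a chamber of $A$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{polyhedron}. For the second, take $k\Subset h$. If no wall of $A$ cuts $k$, we are done. Otherwise $h$ contains a half-space of a reflection of $A$, hence a whole chamber of $A$.
\end{proof}

\begin{theorem}\label{noproduct}
Let $(W,S)$ be indefinite. If $W=AB$ with $A$ and $B$ finitely generated reflection subgroups, then $A$ or $B$ has finite index.
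\end{theorem}

\begin{proof}
Otherwise there are half-spaces $h$ and $k$ lying in chambers of $A$ and of $B$ respectively. Conjugating $B$, we may assume that $k^*\subsetneq h$. By Lemma~\ref{move}(a), $h\cap k$ contains two distinct elements $x,y$. Write $y=abx$ with $a\in A$ and $b\in B$. If $b\neq1$ then $bx\in k^*$, so $bx\in h$ in every case. As $y\in h$, we get $a=1$. As $x,y\in k$, we then get $b=1$, a contradiction.
\end{proof}

\section{Complements of infinite rank}\label{wild}

A pair $(A,B)$ of reflection subgroups is a factorization if and only if $A$ acts freely and transitively on $W/B$. To prove Theorem C we first construct $B$. We then build $A$ one reflection at a time, joining two orbits at each step.

Fix a partition as in the theorem. A reflection, or one of its half-spaces, has {\it type} $I$ or $J$ according to its conjugacy class. Let $\sigma\colon W\to\{\pm1\}$ be the homomorphism equal to $1$ on $I$ and to $-1$ on $J$. In this section a coset of $H$ means a set $xH$.

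\medskip

\noindent{\bf Schottky subgroups.}
Write $k\ll h$ if $k\Subset l\Subset h$ for some half-space $l$. Call $h$ and $k$ {\it distant} if $k\ll h^*$. This relation is symmetric and passes to smaller half-spaces.

Let $(k_i)$ be a family of pairwise distant half-spaces. Then $\bigcap k_i^*$ is not empty, since it contains the outer end of any edge leaving one of the $k_i$. We recall Dyer's criterion \cite[(4.4)]{dyer}: the reflections in a set of positive roots with pairwise products $\leq-1$ are the canonical generators of the group they generate. After a translation, it shows that the group $H$ generated by the $s_{k_i}$ is the free product of the $\pr{s_{k_i}}$, and that $\bigcap k_i^*$ is a chamber of $H$. Translating the family by an element of $H$, we can arrange that no $k_i$ contains $1$. Then $\chi(H)=\{s_{k_i}\}$ and $X_H=\bigcap k_i^*$. If the family is finite (possibly empty), we call $H$ a {\it Schottky subgroup}.

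We shall also use the usual ping-pong observation. Let the half-spaces $k_i$ be pairwise disjoint, and let $H_i$ be subgroups with $gk_i^*\subseteq k_i$ for all $g\in H_i\setminus\{1\}$. If $g$ is a reduced word in the $H_i$, with first letter in $H_i$ and last letter in $H_j$, then
\begin{equation}\label{pingpong}
gk_j^*\subseteq k_i.
\end{equation}

\begin{lemma}\label{neck}
Let $h$ and $k$ be distant half-spaces.
\begin{itemize}
\itemth{a} Some finite subset of $W$ meets every geodesic from $h$ to $k$.
\itemth{b} If $H$ is a Schottky subgroup, only finitely many cosets of $H$ meet both $h$ and $k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k\Subset l\Subset h^*$, and fix $u\in h$ and $v\in k$. A geodesic from $x\in h$ to $y\in k$ contains an edge $\{z,z'\}$ with $z\in l^*$ and $z'\in l$. Suppose that a half-space $m$ contains $z$ but neither $u$ nor $v$. Then $m\neq l^*$, so $z'\in m$, and the wall of $m$ cuts both $l^*$ and $l$. By convexity of $m^*$, one of $x,y$ lies in $m$. So this wall also cuts $h$ or $k$, a contradiction. Hence every wall separating $z$ from $u$ separates $v$ from $u$, and $d(u,z)\leq d(u,v)$.

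(b) Let $H$ be given by half-spaces $k_i$ not containing $1$. Let $b=t_1\cdots t_n$ be a reduced word, with $t_j=s_{k_{i_j}}$, and put $b_j=t_1\cdots t_j$. For $0<j<n$, \eqref{pingpong} gives $b_j^{-1}\in k_{i_j}$ and $b_j^{-1}b\in k_{i_{j+1}}$. By (a), any geodesic from $1$ to $b$ passes within a bounded distance of every $b_j$, the bound depending only on $H$. The distances $d(b_j,b_{j+1})$ are bounded too. So there is $C$ such that every geodesic joining two points of a coset of $H$ stays within distance $C$ of that coset. A coset meeting $h$ and $k$ therefore meets the $C$-neighbourhood of the finite set given by (a).
\end{proof}

Let $l_1\ll l_0$. The {\it dihedral group of} $(l_0,l_1)$ is the infinite Schottky subgroup $D=\pr{s_{l_0},s_{l_1}}$. It has infinite index, since its chamber $l_0\cap l_1^*$ contains a half-space. Put $\tau=s_{l_1}s_{l_0}$ and define the {\it chain} $(l_n)_{n\in\Z}$ by $l_{n+2}=\tau l_n$. As $l_2=s_{l_1}l_0^*\ll s_{l_1}l_1^*=l_1$, we have $l_{n+1}\ll l_n$ for all $n$.

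\begin{lemma}\label{chain}
With this notation, let $H$ be a Schottky subgroup.
\begin{itemize}
\itemth{a} A coset of $H$ with finite $D$-orbit in $W/H$ meets every $l_n$ and every $l_n^*$.
\itemth{b} Fix $m$. For all large $n$, every coset of $H$ meeting $l_m^*$ and $l_n$ has finite $D$-orbit.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{orbit}, applied to a power of $\tau$. For $n>m$, let $M_n$ be the set of cosets meeting $l_m^*$ and $l_n$. These sets are finite by Lemma~\ref{neck} and they decrease, so they are eventually constant. If $xH$ lies in all of them, then $\tau^{-j}xH\in M_{m+1}$ for all $j\geq0$. So its orbit is finite.
\end{proof}

\noindent{\bf The finitely generated factor.}
The next proposition contains everything we need to know about $B$.

\begin{proposition}\label{B}
There are a Schottky subgroup $B$ of infinite index generated by reflections of type $I$, and a finite set $R$ of reflections of type $J$, such that:
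\begin{itemize}
\itemth{a} $B$ and $R$ generate $W$;
\itemth{b} for each $r\in R$ there are half-spaces $c\ll c_r$ with $s_{c_r}=r$, such that $\{B,rB\}$ is the only finite orbit on $W/B$ of the dihedral group $D_r$ of $(c_r,c)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: a family of half-spaces.}
Let $G_0$ be the dihedral group of some pair of half-spaces of type $I$. Such pairs exist by Lemma~\ref{shrink}. Write $q\prec p$ if $q\ll p$ and no coset of $G_0$ meets both $q$ and $p^*$. This relation is $W$-invariant and persists if $q$ is shrunk.

For every $p$ there is $q\prec p$, of either type. Indeed, start with $q\ll p$. Only finitely many cosets $x_iG_0$ meet $q$ and $p^*$. By Corollary~\ref{dense}, we may shrink $q$ so that it lies in a chamber of each $x_iG_0x_i^{-1}$. It then meets each $x_iG_0$ at most once, and Lemma~\ref{shrink}(a) lets us avoid these points.

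Using Lemmas~\ref{shrink} and~\ref{move}, choose a half-space $h_0\not\ni1$, cut by no wall of a simple reflection, such that $h_0$ and the $rh_0$ ($r\in J$) are pairwise disjoint. Inside $h_0$, choose pairwise disjoint half-spaces $p$ and $p_s$ ($s\in I$). For $s\in I$, choose $q_s\prec p_s$ of type $J$, and let $m_s$ be the half-space of $s$ disjoint from $h_0$. Put
$$u_s=s_{q_s},\qquad k_s=u_sm_s,\qquad R=J\cup\{u_s\mid s\in I\},\qquad Y=\{1\}\cup R.$$
The sets $p$ and $m_s$ are disjoint subsets of $q_s^*$, so $u_sp$ and $k_s$ are disjoint subsets of $q_s$. Hence the half-spaces $yp$ ($y\in Y$) and $k_s$ ($s\in I$) are pairwise disjoint. Choose $h\prec p$ such that no $yh$ contains $1$, and let
$$\mathcal K=\{k_s\mid s\in I\}\cup\{yh\mid y\in Y\}.$$
No member of $\mathcal K$ contains $1$. Since $yh\prec yp$ and $k_s\prec p_s$, any two members of $\mathcal K$ are distant, and no coset of $G_0$ meets two of them.

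\smallskip

{\it Step 2: a conjugate of $G_0$.}
Let $E_0=\{x\in W\mid G_0\cap xG_0x^{-1}\text{ is infinite}\}$. This is a group, because infinite subgroups of $G_0$ have finite index. It is the union of the cosets of $G_0$ with finite $G_0$-orbit. So $[E_0:G_0]<\infty$, by Lemmas~\ref{chain}(a) and~\ref{neck}(b).

Let $e_1,\dots,e_a$ represent $G_0\backslash E_0$. Choose a half-space $k$ in the chamber between the two defining walls of $G_0$, such that each $e_ik$ lies in a chamber of $G_0$. Changing the representatives, we may assume that all the $e_ik$ lie in the same chamber. By Lemma~\ref{move}(b), shrink $k$ until they are pairwise disjoint. Then the $ek$ ($e\in E_0$) are pairwise disjoint.

Take $w$ with $h^*\subseteq wk$, and put $G=wG_0w^{-1}$ and $E=wE_0w^{-1}$. Let $(l_n)$ be the chain of $G$. Then
\begin{equation}\label{E}
l_0^*\cup l_1\subseteq h,\qquad\text{and}\qquad eh^*\subseteq h\ \text{ for all } e\in E\setminus\{1\}.
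\end{equation}

\smallskip

{\it Step 3: definition of $B$.}
Let $B$ be the Schottky subgroup given by the half-spaces $k_s$, $yl_0^*$ and $yl_1$, all of which have type $I$. It is the free product of the groups $\pr{u_ssu_s}$ ($s\in I$) and $yGy^{-1}$ ($y\in Y$). By \eqref{E}, formula \eqref{pingpong} applies to these free factors and the family $\mathcal K$. The chamber $X_B$ contains the infinite set $p\cap h^*$, so $B$ has infinite index. The group generated by $B$ and $R$ contains $J$ and $I$, which proves (a).

\smallskip

{\it Step 4: if $xB$ has finite $G$-orbit and meets $h^*$, then $xB=y^{-1}B$ for some $y\in Y$.}
Let $g\in B$ be a reduced word whose first and last letters lie in different free factors. By \eqref{pingpong} and \eqref{orbit}, every $\pr{g}$-orbit meets two members of $\mathcal K$. If $g\in zG_0z^{-1}$, then the orbit of $z$ lies in $zG_0$, contrary to Step 1. So an element of $B$ which is $W$-conjugate into $G$ is $B$-conjugate into a free factor.

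Now $B\cap x^{-1}Gx$ contains an element of infinite order. This element must lie in $byGy^{-1}b^{-1}$ for some $b\in B$ and $y\in Y$. Then $e=xby$ belongs to $E$, and $xB=ey^{-1}B$.

Each element of $B$ has the form $(yfy^{-1})b'$, where $f\in G$ and $b'$ is $1$ or a reduced word starting in another free factor. By \eqref{pingpong}, $b'\notin yh$. Thus $y^{-1}B\subseteq Gh^*$. Since $xB$ meets $h^*$, some $efh^*$ with $f\in G$ meets $h^*$. By \eqref{E}, $ef=1$. So $e\in G\subseteq y^{-1}By$, and $xB=y^{-1}B$.

\smallskip

{\it Step 5: proof of {\rm (b)}.}
By Lemma~\ref{chain}(b), choose $n>1$ such that every coset of $B$ meeting $l_1^*$ and $l_n$ has finite $G$-orbit. Put $c=l_n$. For $r\in R$, the wall of $r$ does not cut $p$. Let $c_r$ be its half-space containing $p$. Then $c\subseteq h\ll c_r$.

We have $s_c\in G\subseteq B\cap rBr$, and $r\notin B$ since $\sigma(B)=1$. So $\{B,rB\}$ is a $D_r$-orbit with two elements.

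Conversely, a coset with finite $D_r$-orbit meets $l_n$ and $c_r^*$, and $c_r^*\subseteq h^*\subseteq l_1^*$. So it has finite $G$-orbit, and by Step 4 it equals $y^{-1}B$ with $y\in Y$. For the same reason, $ry^{-1}B=y'^{-1}B$ with $y'\in Y$. Applying $\sigma$ gives $\sigma(y')=-\sigma(y)$, so $y=1$ or $y'=1$. The coset is therefore $B$ or $rB$.
\end{proof}

\noindent{\bf The second factor.}
Fix $B$ and $R$ as constructed above.

\begin{lemma}\label{extend}
Let $A$ be a Schottky subgroup, given by half-spaces $k_i\not\ni1$, which acts freely on $W/B$. Let $x\in W$ and $r\in R$ satisfy $AxB\neq AxrB$. Then there is an infinite strictly decreasing sequence of half-spaces $l$ of type $J$, each distant from all the $k_i$, such that $A'=\pr{A,s_l}$ acts freely on $W/B$ and $A'xB=A'xrB$.
\end{lemma}

\begin{proof}
Let $D=xD_rx^{-1}$, with chain $(l_n)$, so that $s_{l_0}=xrx^{-1}$. Its only finite orbit on $W/B$ is $\Omega=\{xB,xrB\}$.

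The subgroup $D\cap xBx^{-1}$ has index $2$ in $D$ and meets every conjugate of $A$ trivially. So $D$ has no finite orbit on $W/A$. Some $l_j^*$ contains $1$, so Lemma~\ref{chain}(b) gives $A\subseteq l_n^*$ for large $n$. Each wall of $A$ cuts the set $A$, and therefore does not cut $l_{n+1}$. Thus some $l_m$ lies in a chamber of $A$. Replacing $x$ by a suitable element of $Ax$, we may assume that $l_m\subseteq X_A$.

Let $n>m$ be even and so large that every coset of $B$ meeting $l_m^*$ and $l_n$ belongs to $\Omega$. We show that $l=l_n$ has the required properties. It is distant from the $k_i$, as $l_n\ll l_m\subseteq k_i^*$. The reflection $t=s_l$ is $D$-conjugate to $xrx^{-1}$, so it has type $J$ and exchanges the two points of $\Omega$.

It remains to prove freeness. Since $\sigma(t)=-1$, the element $t$ fixes no coset of $B$. An element of $A'=A*\pr{t}$ which is not conjugate into a free factor is conjugate to one of the form
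$$g=ta_1ta_2\cdots ta_p,\qquad p\geq1,\quad a_i\in A\setminus\{1\}.$$
We have $a_il_m\subseteq l_m^*\subseteq l_n^*$, so $gl_m\subseteq l_n\subsetneq l_m$. By \eqref{orbit}, a coset $zB$ fixed by $g$ meets $l_m^*$ and $l_n$, and so lies in $\Omega$. The element $a_pg^{-1}a_p^{-1}$ has the same form as $g$ and fixes $a_pzB$, so $a_pzB\in\Omega$ too. These two cosets are distinct because $A$ acts freely. Hence $\Omega$ lies in one $A$-orbit, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem C]
Enumerate $W\times R$ as $(x_i,r_i)_{i\geq1}$ and $W\setminus\{1\}$ as $(w_j)_{j\geq1}$. Start with the trivial group. Suppose that before step $j$ we have a Schottky subgroup $A$, given by half-spaces of type $J$ not containing $1$, which acts freely on $W/B$.

As $B$ is infinite, $A$ has infinite index. So $AB\neq W$ by Theorem~\ref{noproduct}. Since $B$ and $R$ generate $W$, the set $AB$ is not stable under right multiplication by $R$. Hence there is a least $i$ with $Ax_iB\neq Ax_ir_iB$.

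By Corollary~\ref{dense}, $X_A$ contains a strictly decreasing sequence of $\ell(w_j)+1$ half-spaces. Take $z_j$ in the last one. Then $z_j$ and $z_jw_j$ both lie in $X_A$.

Now Lemma~\ref{extend}, applied to $(x_i,r_i)$, offers two strictly nested half-spaces which avoid $1$ and all $z_k$, $z_kw_k$ with $k\leq j$. Adjoin either one to the family defining $A$. This completes step $j$.

Each infinite sequence of choices gives an increasing union $A_\infty$, which is a free product of groups of order $2$ and acts freely on $W/B$. The indices $i$ increase strictly, so $A_\infty xB=A_\infty xrB$ for all $x\in W$ and $r\in R$. Hence $W=A_\infty B$.

The set $\chi(A_\infty)$ determines the family of chosen half-spaces, and its members are pairwise disjoint. Two different sequences of choices involve two strictly nested half-spaces, so they give different groups. We thus obtain $2^{\aleph_0}$ groups.

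Finally, $z_j$ and $z_jw_j$ lie in $X_{A_\infty}$, so $z_jw_jz_j^{-1}\notin A_\infty$. Hence $A_\infty$ contains no non-trivial normal subgroup of $W$. The same argument applies to $B$, since $X_B$ contains a half-space.
\end{proof}

\section{Affine reflection groups}\label{affine}

Let $W=Q\rtimes W_0$ be an irreducible affine Weyl group acting on $\R^n$. Here $Q$ is the translation lattice and $W_0$ is the Weyl group of a reduced crystallographic root system $\Psi$. For a subgroup $A$, let $\bar A$ be its image in $W_0$, let $Q_A=A\cap Q$, and let $V_A$ be the span of $Q_A$. The {\it directions} of $A$ are the roots in $\Psi$ orthogonal to the mirrors of its reflections.

In types $\aff B_n$ ($n\geq3$) and $\aff C_n$ ($n\geq2$) we use coordinates in which the mirrors are
$$x_i\pm x_j\in\Z\quad(i\neq j),\qquad x_i\in\delta\Z,$$
with $\delta=1$ and $\delta=\frac12$ respectively. Then $Q=\{x\in\Z^n\mid\sum x_i\in2\delta\Z\}$.

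\begin{proposition}\label{affprop}
Up to conjugacy and exchange, the factorizations of irreducible affine Weyl groups with two infinite factors are those in rows {\rm (1)--(5)} of the table of Section~\ref{examples}.
\end{proposition}

\begin{proof}
Let $(A,B)$ be such a factorization. Then $W_0=\bar A\bar B$, and $V_A$, $V_B$ are non-zero. By Lemma~\ref{basic}(a), $Q_A\cap wQ_B=0$, and hence $V_A\cap wV_B=0$, for all $w\in W_0$. Also $W$ is a finite union of sets $a(Q_A+Q_B)b$, so $Q_A+Q_B$ has rank $n$. Thus $\R^n=V_A\oplus V_B$.

The space $V_A$ is $\bar A$-stable, so each direction of $A$ lies in $V_A$ or in $V_A^\perp$. It is also contained in the span of the directions, because $A$ is generated by reflections. So $V_A$ is spanned by the directions of $A$ that it contains, and likewise for $V_B$.

Roots of equal length are $W_0$-conjugate. Hence $\Psi$ has two root lengths, all roots in $V_A$ have one of them, and all roots in $V_B$ have the other. A subspace spanned by roots is conjugate to one spanned by simple roots. Counting dimensions, we see that $V_A$ and $V_B$ are conjugate, in some order, to the span of the long simple roots and the span of the short simple roots.

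In type $\ty G_2$ it follows that $|\bar A|$ and $|\bar B|$ divide $4$, whereas $|W_0|=12$. In type $\ty F_4$ the roots in $V_A\cup V_A^\perp$ form a system of type $\ty A_2\times\ty A_2$, and likewise for $B$. So $|\bar A|$ and $|\bar B|$ divide $36$, whereas $|W_0|=2^7\cdot3^2$. Both cases are impossible, because $|W_0|$ divides $|\bar A||\bar B|$.

So $W$ has type $\aff B_n$ or $\aff C_n$, and we may assume that $V_A=\R e_1$ and $V_B=\{\sum x_i=0\}$. The reflections with a direction $e_i\pm e_j$ form a single class, which meets $B$. By Lemma~\ref{basic}(b), all mirrors of $A$ have the form $x_i=c$. Thus $A=A_1\times\dots\times A_n$, where $A_i$ acts on the $i$-th coordinate, $A_1$ is infinite dihedral, and $|A_i|\leq2$ for $i\geq2$. The directions of $B$ in $V_B$ generate $\Sym_n$. There can be other directions only if $n=2$, and they are then $\pm(e_1+e_2)$.

We now decide which pairs of this shape are factorizations. If $\bar A\bar B=W_0$, then $W=AQB$, so $W=AB$ if and only if $Q\subseteq AB$. If moreover $\bar A\cap\bar B=1$, then $Q\cap AB=Q_A+Q_B$ and $A\cap B=Q_A\cap Q_B$. In that case $(A,B)$ is a factorization exactly when $Q=Q_A\oplus Q_B$.

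\smallskip

$\bullet$ Suppose that $\bar B=\Sym_n$. Then $\bar A\bar B=W_0$ means that no $A_i$ is trivial, and we have $\bar A\cap\bar B=1$. Since $Q=2\delta\Z e_1\oplus(Q\cap V_B)$, the condition is that $Q_A=2\delta\Z e_1$ and $Q_B=Q\cap V_B$. After conjugating $A$ by a translation, we get rows (1) and (2).

\smallskip

$\bullet$ Otherwise $W$ has type $\aff C_2$ and $Q=\Z^2$. After conjugating by translations, the mirrors of $B$ are $x_1-x_2\in d+b\Z$ and $x_1+x_2=0$. Those of $A$ are $x_1\in c_1+\frac a2\Z$ and possibly $x_2=c_2$. Here $a,b$ are positive integers, $d\in\{0,1\}$ and $c_1,c_2\in\{0,\frac12\}$. We have $\bar A\bar B=W_0$, and
$$L=Q_A\oplus Q_B=a\Z e_1\oplus b\Z(e_1-e_2)$$
has index $ab$ in $Q$. If $A_2=1$, then $\bar A\cap\bar B=1$ and the condition is $a=b=1$. This is row (3).

If $A_2\neq1$, then $\bar A\cap\bar B=\{\pm1\}$. The map $x\mapsto v-x$ lies in $A$ if and only if $v\in(2c_1,2c_2)+Q_A$. It lies in $B$ if and only if $v\in(d,-d)+Q_B$. Put $u=(2c_1-d,2c_2+d)$. Then $Q\cap AB=L\cup(u+L)$, and $A\cap B=1$ if and only if $u\notin L$. So the condition is that $ab=2$ and $u\notin L$. For $(a,b)=(2,1)$ it says that $2c_1+2c_2$ is odd, which is row (4). For $(a,b)=(1,2)$ it says that $2c_2+d$ is odd, which is row (5).
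\end{proof}

\section{Finite Coxeter groups and finite factors}\label{finite}

\begin{proposition}\label{finprop}
The factorizations of a finite irreducible Coxeter group are the standard ones and the dihedral ones.
\end{proposition}

\begin{proof}
Let $(A,B)$ be a factorization with $A,B\neq1$. By Lemma~\ref{basic}(b), $W$ has at least two classes of reflections. So it has type $\ty I_2(2m)$, $\ty B_n$ ($n\geq3$) or $\ty F_4$, and each factor is generated by reflections from one of the two classes. By Theorem A, the factorization is standard as soon as one factor is parabolic.

\smallskip

$\bullet$ In type $\ty I_2(2m)$, with $S=\{s,t\}$, we may assume that $A=\pr{t,(st)^{2m/a}}$ and $B=\pr{s,(st)^{2m/b}}$, where $a$ and $b$ divide $m$. These groups have orders $2a$ and $2b$, and their intersection has order $\gcd(a,b)$. So they form a factorization if and only if $m=ab$ and $\gcd(a,b)=1$. It is standard if $a=1$ or $b=1$, and dihedral otherwise.

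\smallskip

$\bullet$ In type $\ty B_n$, we may assume that $A$ is generated by sign changes. Then $B\subseteq W(\ty D_n)$ maps onto $\Sym_n$. So $B$ contains $n-1$ reflections whose images are the edges of a tree on $\{1,\dots,n\}$. After conjugation by sign changes, they generate $\Sym_n$. If $B=\Sym_n$, it is parabolic. Otherwise $B$ contains the reflection in some $e_i+e_j$, so $B=W(\ty D_n)$. Then $A$ is generated by one reflection and is parabolic.

\smallskip

$\bullet$ In type $\ty F_4$, each class of reflections generates a group of type $\ty D_4$, of order $192$. Since $|A||B|=1152$, both orders are divisible by $3$. The reflection subgroups of $W(\ty D_4)$ with this property have type $\ty A_2$, $\ty A_3$ or $\ty D_4$, and order $6$, $24$ or $192$. So one factor has type $\ty A_2$. It lies in a parabolic subgroup of rank two, whose order is $4$, $6$ or $8$, and must be equal to it.
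\end{proof}

\begin{proposition}\label{finfactor}
Let $(W,S)$ be any Coxeter system.
\begin{itemize}
\itemth{a} If $S=I\dcup J$ is even and $(U,B)$ is a factorization of $W_I$, then $(\Wt\rtimes U,B)$ is a factorization of $W$.
\itemth{b} Every factorization $(A,B)$ with $B$ finite is conjugate to one of this form, in which $W_I$ is finite and $U$ contains no whole $W_I$-class of reflections.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from $W=\Wt\rtimes W_I$.

For (b), we use Tits' theorem that a finite subgroup is conjugate into a finite standard parabolic subgroup \cite[Chapter V, \S4, Exercise 2]{bourbaki}. After conjugation, $B\subseteq W_I$ with $W_I$ finite and $|I|$ as small as possible. Then $W=AW_I$. By Theorem A, $A=\Wt U$, where $U=A\cap W_I$ is a reflection subgroup. Clearly $(U,B)$ is a factorization of $W_I$.

Suppose that $U$ contains a whole class of reflections of an irreducible component $W'$ of $W_I$. Let $(U',B')$ be the induced factorization of $W'$. It is not dihedral, since the factors of a dihedral factorization contain $a$ and $b$ reflections, from classes of size $ab$. So it is standard. A proper parabolic subgroup of $W'$ contains no whole class, because the roots of a class span the representation. Hence $B'$ is parabolic in $W'$, and it is proper since $U'\neq1$. This contradicts the minimality of $|I|$.

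So $U$ contains no whole class. By Theorem A(c), no element of $I$ is conjugate to an element of $J=S\setminus I$, and the partition is even.
\end{proof}

\begin{proof}[Proof of Theorem B]
The listed pairs are factorizations by Propositions~\ref{affprop}, \ref{finprop} and~\ref{finfactor}. Their factors are finitely generated, since in case (a) the first has finite index and the second is finite.

Conversely, let $(A,B)$ have finitely generated factors. If one of them is finite, Propositions~\ref{finfactor} and~\ref{finprop} give case (a). If both are infinite, then both have infinite index. By Theorem~\ref{noproduct}, $W$ is affine, and Proposition~\ref{affprop} gives case (b).
\end{proof}

\begin{proof}[Proof of Corollary D]
(a) We may assume that $W$ is irreducible and $A\neq1$. In case (b) of Theorem B neither factor is normal, because neither $V_A$ nor $V_B$ is $W_0$-stable. So one factor is finite. If $A$ is finite, its roots form a finite $W$-stable spanning set, so $W$ is finite. Thus $B$ is finite in every case. In Proposition~\ref{finfactor}(b), the reflection subgroup $U$ is then normal in $W_I$ and contains no whole class of reflections. So $U=1$.

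(b) If there is a single class of reflections, one factor is trivial by Lemma~\ref{basic}(b). If $W$ is finite or affine, all its subgroups are finitely generated, and the list in Theorem B is finite. In the remaining cases we apply Theorem C and the countability of $W$.
\end{proof}

\section{Examples}\label{examples}

The standard factorizations of the irreducible finite and affine groups are tabulated in \cite{BD}. For finite groups, only the dihedral ones need to be added. For affine groups, the table below gives all the others, up to conjugacy and exchange. Each factor is generated by the reflections in the mirrors shown, in the coordinates of Section~\ref{affine}. The parameters $c$ and $c_i$ range over $\{0,\frac12\}$. The indices $i\neq j$ take all values unless stated otherwise.

{\small
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|l|l|}
\hline
&\text{Type}&\text{Mirrors generating $A$}&\text{Mirrors generating $B$}\\
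\hline\hline
(1)&\aff B_n&x_1\in\Z,\quad x_i=0\ (i\geq2)&x_i-x_j\in\Z\\
(2)&\aff C_n&x_1\in\frac12\Z,\quad x_i=c_i\ (i\geq2)&x_i-x_j\in\Z\\
\hline
(3)&\aff C_2&x_1\in\frac12\Z&x_1-x_2\in\Z,\quad x_1+x_2=0\\
(4)&\aff C_2&x_1\in c+\Z,\quad x_2=\frac12-c&x_1-x_2\in\Z,\quad x_1+x_2=0\\
(5)&\aff C_2&x_1\in\frac12\Z,\quad x_2=c&x_1-x_2\in1-2c+2\Z,\quad x_1+x_2=0\\
\hline\hline
(6)&\aff C_n&x_i\in c+\frac12+\Z,\quad x_1=c&x_i=x_j,\quad x_i+x_j=2c\\
(7)&\aff C_n&x_i\in c+\frac12+\Z,\quad x_i=x_j&x_i=c\\
\hline
\end{array}$$}

In rows (1) and (2), the factors have types $\aff A_1\times\ty A_1^{\,n-1}$ and $\aff A_{n-1}$.

Rows (6) and (7) are the cases with a finite factor. To see that there are no more, note that $U\neq1$ in Proposition~\ref{finfactor}(b) requires a component of $W_I$ with two classes of reflections. For an even partition of an affine diagram with $W_I$ finite, this happens only in type $\aff C_n$, with $W_I$ of type $\ty B_n$ the stabilizer of $(c,\dots,c)$. By Proposition~\ref{finprop}, $(U,B)$ then has type $(\ty A_1,\ty D_n)$ or $(\ty A_{n-1},\ty A_1^{\,n})$.

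\medskip

\noindent{\sc Remark - }
In Corollary D(a), the finite generation of the normal factor cannot be omitted. Let $W=\pr{r}*\pr{s}*\pr{t}$, $I=\{r,s\}$ and $J=\{t\}$. The subgroup $B=\pr{r,tst}$ maps isomorphically onto $W/\Wt$, so $W=\Wt\rtimes B$. But $B$ is not conjugate to $W_I$, because the word $rtst$ is cyclically reduced and involves $t$.

\begin{thebibliography}{99}

\bibitem{BC} {\sc J. Behrstock \& R. Charney}, Divergence and quasimorphisms of right-angled Artin groups, {\it Math. Ann.} {\bf 352} (2012), 339--356.

\bibitem{BB} {\sc A. Bj\"orner \& F. Brenti}, {\it Combinatorics of Coxeter groups}, Graduate Texts in Mathematics {\bf 231}, Springer, 2005.

\bibitem{BD} {\sc C. Bonnaf\'e \& M. J. Dyer}, Semidirect product decomposition of Coxeter groups, arXiv:0805.4100.

\bibitem{bourbaki} {\sc N. Bourbaki}, {\it Groupes et alg\`ebres de Lie, chapitres IV, V et VI}, Hermann, Paris, 1968.

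\bibitem{BH} {\sc B. Brink \& R. B. Howlett}, A finiteness property and an automatic structure for Coxeter groups, {\it Math. Ann.} {\bf 296} (1993), 179--190.

\bibitem{CF} {\sc P.-E. Caprace \& K. Fujiwara}, Rank-one isometries of buildings and quasi-morphisms of Kac--Moody groups, {\it Geom. Funct. Anal.} {\bf 19} (2010), 1296--1319.

\bibitem{CS} {\sc P.-E. Caprace \& M. Sageev}, Rank rigidity for CAT(0) cube complexes, {\it Geom. Funct. Anal.} {\bf 21} (2011), 851--891.

\bibitem{dyer} {\sc M. Dyer}, Reflection subgroups of Coxeter systems, {\it J. Algebra} {\bf 135} (1990), 57--73.

\bibitem{DHR} {\sc M. Dyer, C. Hohlweg \& V. Ripoll}, Imaginary cones and limit roots of infinite Coxeter groups, arXiv:1303.6710.

\bibitem{edgar1} {\sc T. Edgar}, Reduced expressions in semidirect products of Coxeter groups, {\it J. Group Theory} {\bf 13} (2010).

\bibitem{edgar2} {\sc T. Edgar}, Universal reflection subgroups and exponential growth in Coxeter groups, {\it Comm. Algebra} {\bf 41} (2013).

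\bibitem{gal} {\sc S. Gal}, On normal subgroups of Coxeter groups generated by standard parabolic subgroups, {\it Geom. Dedicata} {\bf 115} (2005), 65--78.

\bibitem{HO} {\sc M. Hull \& D. Osin}, Transitivity degrees of countable groups and acylindrical hyperbolicity, arXiv:1501.04182.

\bibitem{MWY} {\sc X. Ma, D. Wang \& W. Yang}, Boundary actions of CAT(0) spaces: topological freeness and applications to $C^*$-algebras, arXiv:2510.05669.

\bibitem{minasyan} {\sc A. Minasyan}, On products of quasiconvex subgroups in hyperbolic groups, arXiv:math/0404397.

\bibitem{viswanath} {\sc S. Viswanath}, On growth types of quotients of Coxeter groups by parabolic subgroups, arXiv:math/0601482.

\end{thebibliography}

\end{document}
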